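\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\mb}{\overline m}
\newcommand{\T}{\mathbf T}

\begin{document}

\begin{center}
{\Large\bf Separating the Higgs couplings at high \boldmath$p_T$:\\[2mm]
the top-mass logarithms to all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Higgs production at high $p_T$ separates the top Yukawa coupling $c_t$ from a contact coupling $c_g$ to gluons. The separation is governed by the ratio of the top-loop amplitude to the contact amplitude, which is known through two loops. We derive the leading and next-to-leading logarithms of $p_T^2/m_t^2$ in this ratio to all orders in $\alpha_s$, with full colour, for every partonic channel. The result fixes the scales of the running top mass and contains a colour-screening term that first appears at three loops. When additional radiation is vetoed, it gives the highest logarithms that fail to cancel in the observable $r_\pm$.
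\end{abstract}

\section{Introduction}

Gluon fusion is the main source of Higgs bosons at the LHC, and heavy coloured particles can alter it without being produced. Their effect, together with a change of the top Yukawa coupling, is described by
\begin{equation}
{\cal L}=-c_t\frac{m_t}{v}\,\bar t t h+c_g\frac{g_s^2}{48\pi^2}\frac hv\,G^a_{\mu\nu}G^{a\,\mu\nu}.
\end{equation}
The inclusive rate measures only $|c_t+c_g|$. Azatov and Paul \cite{AP} proposed to lift this degeneracy with $pp\to h+j$, where a hard jet resolves the top loop.\footnote{Related proposals were made at about the same time in \cite{others}.} For each channel and helicity the amplitude is
\begin{equation}
M=c_tM_t+c_gM_g=M_g\,(c_g+c_tf),\qquad f=M_t/M_g ,
\label{deff}
\end{equation}
so the discriminating power lies entirely in $f$. Ref.~\cite{AP} used $f$ at leading order. It also introduced a double ratio of cross sections, $r_\pm$, in which higher orders cancel if the two couplings have a common $K$ factor.

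Since then $M_t$ has been computed at two loops \cite{KMW}. The spectrum is known at next-to-leading order (NLO) \cite{NLO}, also with a running top mass \cite{Bonciani} and for general $(c_t,c_g)$ \cite{Aveleira}. Each further order brings two more powers of $L\sim\ln(p_T^2/m_t^2)$. These logarithms do not cancel in $f$, because $M_t$ is mass suppressed and does not obey ordinary Sudakov factorization. Their all-order structure is listed as an open problem in \cite{Aspen}.

In this paper we determine the terms
\begin{equation}
f\sim\frac{m_t^2}{p_T^2}\sum_{n\ge0}\alpha_s^n\left(b_nL^{2n+2}+b_n'L^{2n+1}\right)
\label{towers}
\end{equation}
for all $n$, including their dependence on the scattering angle. We call the two series LL and NLL. The derivation uses soft-collinear factorization and the renormalization group. It assumes the standard set of momentum regions, as other resummations of this kind do.

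Lastly we comment on the work that we build on. Double logarithms from soft-quark exchange were summed for $h\to\gamma\gamma$ in \cite{KY} and for $gg\to h$ in \cite{LP}. Our main inputs are the factorization theorems for these two processes \cite{LN,LNSW}. For $h+j$ through a bottom loop, the abelian double logarithms and the limit of a soft jet were treated in \cite{MP}. Collinear factorization of $q\bar q\to hg$ at high $p_T$ was worked out at one loop in \cite{BZZ}.\footnote{For $gg\to hh$, the leading-power logarithms are summed in \cite{JJSU} and abelian double logarithms at the next power in \cite{Bell}. The latter also gives the criterion for repeated soft-quark exchange that we use in Section~3.} The new features here are that the Higgs boson is itself one end of the soft exchange, and that other coloured partons take part in the hard process.

\section{Amplitudes as a function of \boldmath$(c_t,c_g)$}

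We take all momenta outgoing and consider $g_1^+g_2^+g_3^-h$ and $q_1\bar q_2g_3h$, with $s=s_{12}$, $t=s_{13}$, $u=s_{23}$. The other amplitudes follow by parity, permutation and crossing.\footnote{The amplitude with three equal gluon helicities has no terms of the form (\ref{towers}), because the tree amplitudes that enter Section~3 vanish for it.} We work at leading power for $|s|\sim|t|\sim|u|\gg m^2\sim m_h^2$, where $m=m_t$, so that $s+t+u=0$. We write
\begin{equation}
L_x=\ln\frac{-x-i0}{m^2},\qquad a=\frac{\alpha_s}{4\pi},\qquad \beta_0=\frac{11}3C_A-\frac23n_f,\qquad n_f=6,
\end{equation}
and use $L$ for any $L_x$ when the choice is beyond NLL. Each channel has a single colour structure. The infrared poles of $M_t$ and $M_g$ are therefore the same overall factor, and $f$ is finite.

Expanding the one-loop amplitudes \cite{LO} gives, for the two channels,
\begin{align}
f_g^{\rm LO}&=-\frac{3m^2}2\left[\frac{L_s^2}{2s}+\frac{s-u}{2st}L_t^2+\frac{s-t}{2su}L_u^2-4L\left(\frac1s+\frac1t+\frac1u\right)\right],\nonumber\\
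f_q^{\rm LO}&=-\frac{3m^2}2\,\frac{L_s^2-4L}{s},
\label{LO}
\end{align}
up to terms without large logarithms. Our result is that, to all orders at NLL,
\begin{align}
f_g=-\frac{3m^2}2\bigg[&\frac{G_g(L_s)}{2s}+\frac{s-u}{2st}G_h(L_t)+\frac{s-t}{2su}G_h(L_u)\nonumber\\
&+\frac{L_t+L_u-2L_s}{s}\,Z+\left(\frac1s+\frac1t+\frac1u\right)(C_AX-4L)\bigg],
\label{fg}\\
f_q=-\frac{3m^2}2\bigg[&\frac{G_h(L_s)-4L}{s}+\left(\frac{C_A}s+\frac{C_F}t+\frac{C_F}u\right)X\bigg].
\label{fq}
\end{align}

To define the four functions, set
\begin{equation}
Q^2=m^2e^L,\qquad s_n=Q^2e^{-l_n},\qquad s_f=Q^2e^{-l_f},\qquad w=\frac{s_ns_f}{Q^2}.
\label{scales}
\end{equation}
Let $\int_\triangle$ denote $\int dl_n\,dl_f$ over $0<l_f<l_n$, $l_n+l_f<L$. The labels $n,f$ take the values $g,h$, with colour charges $C_g=C_A$ and $C_h=0$. With $a=a(Q^2)$, define
\begin{equation}
E_{nf}=-2a(C_F-C_n)\,l_nl_f\Big[1+a\beta_0\frac{l_n+l_f}2\Big]-a(C_n-C_f)\,l_f^2\,\big[1+a\beta_0l_f\big].
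\label{E}
\end{equation}
Then, with $\mb(\mu^2)$ the $\overline{\rm MS}$ mass,
\begin{align}
G_g&=4\int_\triangle\frac{\mb^2(w)}{m^2}\,e^{E_{gg}},\label{Gg}\\
G_h&=2\int_\triangle\frac{\mb^2(w)}{m^2}\;\frac{\mb(s_f)\,e^{E_{gh}}+\mb(s_n)\,e^{E_{hg}}}{\mb(Q^2)},\label{Gh}\\
Z&=2aC_A\int_\triangle l_f\left(e^{E_{gh}}+e^{E_{hg}}\right),\label{Z}\\
X&=4a\!\!\int\limits_{0<\zeta<r<l<L-\zeta}\!\!d\zeta\,dr\,dl\;
e^{-aC_Ar^2-2aC_F\zeta(l-r)}\left[e^{aC_A(r-\zeta)^2}-1\right].\label{X}
\end{align}
Timelike invariants are reached by analytic continuation in $L$. The function $G_g$ is the one known from $gg\to h$ \cite{LP,LNSW}. To our knowledge $G_h$, $Z$ and $X$ are new.

The integrals can be expanded with
$\int_\triangle l_n^pl_f^q=\frac{L^{p+q+2}}{p+q+2}\int_0^{1/2}d\tau\,(1-\tau)^p\tau^q$
and $\mb(\mu^2)=m[1-3aC_F\ln(\mu^2/m^2)]$. Through three loops,
\begin{align}
G_g&=L^2+a\Big[\frac{C_A-C_F}6L^4-2C_FL^3\Big]
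+a^2(C_A-C_F)\Big[\frac{C_A-C_F}{45}L^6+\frac{\beta_0-3C_F}{15}L^5\Big],\nonumber\\
G_h&=L^2+a\Big[\frac{C_A-2C_F}{12}L^4-C_FL^3\Big]
+a^2\Big[\frac{C_A^2}{144}-\frac{C_F(C_A-C_F)}{45}\Big]L^6\nonumber\\
&\qquad+a^2\Big[\frac{\beta_0(C_A-2C_F)}{30}-\frac{C_AC_F}{40}\Big]L^5,\nonumber\\
Z&=\frac{aC_A}6L^3+\frac{a^2C_A(C_A-2C_F)}{48}L^5,\qquad\qquad X=\frac{a^2C_A}{30}L^5 .
\label{series}
\end{align}
The two-loop leading logarithm of $G_h$ carries the small factor $C_A-2C_F=1/N_c$. This suppression does not persist: at large $N_c$ the next coefficient is $N_c^2/720$.

\section{Understanding the mass logarithms}

By chirality, $M_t$ is proportional to the Yukawa coupling $y$ times an odd power of $m$. The term linear in $m$ has three sources.

\begin{description}
\item[Hard top loop.] This has no large logarithm at $\mu\sim Q$. Relative to $M_g$ it evolves only through the running of $ym$. It gives $a^nL^n$, which is beyond NLL.

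\item[Collinear pair.] One external boson is replaced by two collinear partons in a twist-two state, with momentum fractions $z$ and $1-z$. Along a gluon the pair is a chiral-odd octet $t\bar t$. Along the Higgs it is a singlet $t\bar t$, $gg$ or light $q\bar q$. For generic $z$ the pair has the same double logarithms as the boson it replaces, and it contributes $a^nL^{n+1}$ to $f$. Only $n=0$ is NLL. This is the term $-4L$ in (\ref{LO}), which therefore needs no dressing.

\item[Endpoints.] As $z\to0$ the hard kernel behaves as $1/z$ for the quark distribution amplitude $\phi_q$ and as $1/z^2$ for the gluon one, $\phi_g$. Additional logarithms arise if $\Phi_q=\phi_q$ or $\Phi_g=\phi_g/z$ does not vanish at $z=0$. For the top quark this happens at one loop.
\end{description}

Endpoint logarithms can iterate into ladders of soft quarks. This happens when an evolution kernel gives a logarithmic integral over strongly ordered fractions \cite{Bell}. For small $z$ and $z'$ the one-loop twist-two kernels $V(z,z')$ \cite{BR} scale as follows:
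\begin{equation}
\begin{array}{c|cccc}
 &V_{qq}&V_{gg}&V_{gq}&V_{qg}\\\hline
z\ll z'&z/z'^2&z^2/z'^3&z^2/z'&z/z'^2\\
z'\ll z&1/z&1/z&1&1
\end{array}
\end{equation}
When they act on $\Phi_{q,g}$ with the measure $dz'/z'$, all eight entries are suppressed by a power of $z$, $z/z'$ or $z'/z$. So there are no ladders. The feed from $\Phi_g$ into $\Phi_q$ is suppressed by $z$ even for $z'\sim z$, which removes the light quarks. The feed from the top quark into $\Phi_g$ survives for $z'\sim z$. We are left with the exchange of one soft top, treated in Sections 3.1 and 3.2, and with the gluon endpoint, treated in Section 3.3.

\subsection{Dressing the soft top exchange}

A soft top with momentum $\ell$ connects two external bosons. We call the one closer to it in angle near ($n$) and the other far ($f$). The scales in (\ref{scales}) are then $Q^2=-2p_n\cdot p_f$, $s_{n,f}=2|p_{n,f}\cdot\ell|$ and $w=\ell_T^2$, and $z=s_f/Q^2$. At one loop the two assignments of near and far add up to the scalar triangle, $2\int_\triangle 1=L^2/2$.

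The coefficient of the triangle is the tree amplitude with the two bosons replaced by $t$ and $\bar t$. An exchange between two gluons requires equal helicities, and the tree amplitude $g^+g^+t\bar t$ vanishes. The three double logarithms in $f_g^{\rm LO}$ therefore belong to the pairs $(1,2)$, $(2,h)$ and $(1,h)$. The one in $f_q^{\rm LO}$ belongs to $(3,h)$.

We use the following result of \cite{LN,LNSW}. For $h\to VV$, with $V$ a photon ($C=0$) or a gluon ($C=C_A$), the soft-quark integrand factorizes as $H\,J(s_n)J(s_f)\,S(w)$. For $w\gg m^2$ the one-loop logarithms are
\begin{align}
H&=y(\mu^2)\Big[1-aC_F\ln^2\frac{Q^2}{\mu^2}\Big],\qquad
J(x)=1+a(C_F-C)\ln^2\frac{x}{\mu^2},\nonumber\\
S&=\mb(\mu^2)\Big[1-a(C_F-C)\ln^2\frac w{\mu^2}-6aC_F\ln\frac w{\mu^2}\Big].
\label{input}
\end{align}
One factor $g_s$ is absorbed into each external gluon field. Moreover, the endpoint of the distribution amplitude of $V$ is the convolution of $J$ with $S$.

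The evolution kernels of $J$ and $S$ have non-local parts. These are plus distributions and annihilate constants. Acting on powers of logarithms, or on the threshold $\theta(w-m^2)$, they lose two logarithms relative to the cusp term. At NLL each factor thus evolves multiplicatively. A factor with natural scale $M^2$ and one-loop term $c\,a\ln^2(M^2/\mu^2)$ becomes $U(M^2)^c$, where
\begin{equation}
\ln U(M^2)=2\int_{M^2}^{\mu^2}\frac{d\nu^2}{\nu^2}\,a(\nu^2)\ln\frac{\nu^2}{M^2}.
\end{equation}
We call $c$ its weight. A product of such factors is independent of $\mu$ if and only if
\begin{equation}
\sum_kc_k=0,\qquad\sum_kc_k\ln M_k^2=0 .
\label{sumrule}
\end{equation}

In $h+j$, for $l_n>l_f$, the soft top belongs to the distribution amplitude of the near boson, which is process independent. For a gluon it supplies $J(s_n)S(w)$ with $C=C_A$. For the Higgs, the collinear field and the soft Wilson lines are those of the photon case. The soft function and the anomalous dimension of the jet function are then given by (\ref{input}) with $C=0$. Only the boundary value of the jet function changes: it is the Yukawa coupling at the jet scale.

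The hard kernel is a massless on-shell amplitude with a soft quark of momentum $zp_n$. It has three regions. The first is hard. The second is collinear to $f$, has virtuality $zQ^2=s_f$, and gives $J(s_f)$. The third is soft, with virtuality $z^2Q^2$, and gives a factor $W$ that depends on all the coloured directions. A region collinear to $n$ would be scaleless. In $h\to VV$ the factor $W$ is trivial, but here it is not.

Each hard leg of charge $C$ has weight $-C/2$. After dividing by $M_g$, the weights are
\begin{equation}
\begin{array}{c|ccccc}
\text{scale}&Q^2&s_f&s_n&w&z^2Q^2\\\hline
\text{weight}&\frac12(C_n+C_f)-C_F&C_F-C_f&C_F-C_n&C_n-C_F&c_W
\end{array}
\label{weights}
\end{equation}
Eq.~(\ref{sumrule}) must hold for all $l_n$ and $l_f$. This gives three conditions for one unknown, and all three are met by
\begin{equation}
c_W=\tfrac12(C_f-C_n).
\end{equation}
At $\mu=Q$ we have $\ln U(Q^2e^{-l})=al^2+a^2\beta_0l^3/3$. Inserting $l=0,\ l_f,\ l_n,\ l_n+l_f,\ 2l_f$ with the weights (\ref{weights}) gives the exponent (\ref{E}). On the line $l_n=l_f$ we have $E_{gh}=E_{hg}$, so the precise boundary between near and far matters only beyond NLL.

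Colour coherence gives a second derivation of the double logarithm. A virtual gluon of energy $\omega$, at angle $\theta$ to a boson, sees the top charge $C_F$ only if it is harder than the soft top and is formed before the boson. This means $\omega>zQ$ and $\omega\theta^2>s_{n,f}/Q$. In the $(\ln\omega,\ln\theta^2)$ plane these conditions enclose an area $l_nl_f-l_f^2/2$ along $n$ and $l_f^2/2$ along $f$. Each unit of area contributes $-2a(C_F-C_{n,f})$, and the sum is (\ref{E}) at fixed coupling.

The single logarithm in (\ref{input}) turns $y(\mu^2)\mb(\mu^2)$ into $y(w)\mb(w)$. This holds when the Yukawa vertex is in the hard amplitude, as it is for the pair $(1,2)$. When the vertex is in the Higgs jet, $y$ is evaluated at the scale of that jet instead of $Q^2$. These are the mass factors in (\ref{Gg}) and (\ref{Gh}).

\subsection{Including colour exchange}

It remains to account for the angle dependence of the hard amplitude. It evolves as $dM/d\ln\mu=\Gamma M$, with \cite{IR}
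\begin{equation}
\Gamma=4a\sum_{i<j}\T_i\cdot\T_j\,\lambda_{s_{ij}}-3aC_FN_q,\qquad\lambda_x=\ln\frac{\mu^2}{-x-i0},
\end{equation}
where $N_q$ counts quark and antiquark legs. The $N_q$ term of the top pair is the same as in $h\to VV$ and is already included. That of the light quarks cancels against $M_g$.

The weights (\ref{weights}) do not depend on the colour state of the hard amplitude. At NLL the rest of $\Gamma$ is therefore inserted once, between the tree amplitude and the colour tensor of $M_g$. We denote this matrix element of $-\sum\T_i\cdot\T_j\lambda_{s_{ij}}$, divided by the tree-level overlap, by $\Lambda$. For three partons,
\begin{equation}
\Lambda_{ggg}=\frac{C_A}2(\lambda_s+\lambda_t+\lambda_u),\qquad
\Lambda_{q\bar qg}=\Big(C_F-\frac{C_A}2\Big)\lambda_s+\frac{C_A}2(\lambda_t+\lambda_u).
\end{equation}

For the pair $(1,2)$ the hard partons are $t\bar tg$, and $\Lambda_{t\bar tg}-\Lambda_{ggg}=(C_F-C_A)\lambda_s$. This is just the hard weight in (\ref{weights}), so nothing is left over.

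For $(3,h)$ the hard process is $q\bar qt\bar t$, with both pairs in octets. Adding the two orientations of the top line replaces $\T_t$ and $\T_{\bar t}$ by their mean in the products with the light quarks. Hence $\Lambda=(2C_F-C_A)\lambda_s+\frac12C_A(\lambda_t+\lambda_u)$. Subtracting $\Lambda_{q\bar qg}$ again leaves only the hard weight.

For $(2,h)$ the hard process is $g_1g_3t\bar t$. Its tree amplitude is proportional to $T^{a_1}T^{a_3}/s+T^{a_3}T^{a_1}/u$, and we need the component along $[T^{a_1},T^{a_3}]$. On this tensor the two dipoles with invariant $t$ add up to $C_F$. The two dipoles with invariant $s$ multiply $T^{a_1}T^{a_3}$ by $C_A$. They turn $T^{a_3}T^{a_1}$ into a singlet, which drops out. The dipoles with invariant $u$ do the reverse. Thus
\begin{equation}
\Lambda=C_F\lambda_t+C_A\frac{u\lambda_s-s\lambda_u}{u-s}.
\end{equation}
After removing $\Lambda_{ggg}$ and the hard weight, the remainder in $\Gamma$ is
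\begin{equation}
\delta\Gamma=2aC_A\,\frac{t}{u-s}\,(L_u-L_s).
\end{equation}
Only $W$ depends on the spectator directions, so $W$ must cancel this term. It therefore acts between $\mu=Q$ and $\mu=zQ$, and gives the factor $1-l_f\,\delta\Gamma$. Multiplying the correction by the one-loop coefficient $(s-u)/(2st)$ gives $aC_A\,l_f(L_u-L_s)/s$. Adding the pair $(1,h)$, we obtain the term $Z$ in (\ref{fg}).

\subsection{Including the gluon endpoint}

Now the hard process produces a gluon along the Higgs direction, with tree amplitude $A^a_\nu$ and momentum $q=p_h-k$. This gluon absorbs a soft gluon $k$, emitted by parton $i$, and becomes the Higgs through a top loop. Let $Y=2p_h\cdot k\simeq-q^2$. The loop is the contact vertex, of strength $\kappa=\alpha_s/(3\pi v)$, times a form factor. Its double logarithm comes from a soft top between $h$ and $k$:
\begin{equation}
F=\frac{3m^2}{Y}\int^Y\frac{ds_h}{s_h}\int^Y\frac{ds_k}{s_k}\;\theta(s_hs_k-m^2Y)\,\frac{s_k}{s_k-k^2-i0}.
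\end{equation}
Here $s_h$ and $s_k$ are the jet virtualities along $h$ and $k$. For $m^2\ll-k^2\ll Y$ this is the usual triangle, $\frac{3m^2}{2Y}[\ln^2(Y/m^2)-\ln^2(-k^2/m^2)]$. With eikonal emission, and the quark-gluon vertex $ig_s\gamma^\mu T^a$, the amplitude is
\begin{equation}
iM=g_s\kappa\sum_{i=1}^3\T_i^aA^a_\nu\int\frac{d^4k}{(2\pi)^4}\,F\;
\frac{(p_h\cdot k)\,p_i^\nu-(p_h\cdot p_i)\,k^\nu}{k^2\,q^2\,(p_i\cdot k)} .
\label{gluon}
\end{equation}

Since $F/k^2\propto1/k^2-1/(k^2-s_k)$, the integral at fixed $Y$ and $s_k$ converges within the soft region. We may then project $k^\nu$ onto $p_i^\nu$ and $p_h^\nu$. Using $A\cdot p_h=0$, every term in the sum vanishes, so there is no $aL^3$ term at two loops. This zero, however, is a cancellation between two regions, and further gluons dress them differently.

To separate the regions, take $k$ collinear to $p_h$ with fraction $z$. Then $k^2=zY-k_T^2$ and $d^4k=\frac12dz\,dY\,d^2k_T$. We expand $1/(p_i\cdot k)$ to first order in $k_T$, use $\sum_i\T_i^aA^a=0$ and average over the azimuth:
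\begin{equation}
\sum_i\T_i^aA^a_\nu\,\frac{(p_h\cdot k)p_i^\nu-(p_h\cdot p_i)k^\nu}{p_i\cdot k}\;\to\;\frac{k^2}{2z^2}\,B,
\qquad B=\sum_i\T_i^a\,\frac{A^a\cdot p_i}{p_h\cdot p_i}.
\end{equation}
The massless pole cancels. We close the $Y$ contour on the pole $zY=s_k+k_T^2$ and use $\int dk_T^2\,s_k/(s_k+k_T^2)^2=1$. This gives
\begin{equation}
M_{\rm coll}=-\frac{3m^2g_s\kappa B}{32\pi^2}\int\frac{dz}z\,\frac{ds_h}{s_h}\,\frac{ds_k}{s_k},\qquad Y\sim\frac{s_k}z .
\label{coll}
\end{equation}
Set $\zeta=\ln(1/z)$, $r=\ln(Q^2/Y)$ and $l=\ln(Q^2/s_h)$. The gluon is collinear if $\zeta<r$, and the limits in $F$ give $r<l<L-\zeta$. Because the total vanishes, the massless pole must contribute $-M_{\rm coll}$ on this domain. It does so at wide angle, $k\sim Y/Q$. For $\zeta>r$ both poles lie at wide angle and cancel within one region.

We evaluate $B$ with helicity amplitudes, taking $g_3^+$ in the quark channel. By colour conservation we may subtract $p_3/(p_h\cdot p_3)$ from each eikonal vector. The factors for $i=1,2$ are then in the ratio $\langle13\rangle/\langle1h\rangle:\langle23\rangle/\langle2h\rangle=-t:u$.

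In the quark channel $A^a=T^{a_3}T^aA_1+T^aT^{a_3}A_2$, with $A_1\propto1/(st)$ and $A_2\propto1/(su)$. The charge $\T_1$ gives $(C_F-\frac12C_A)A_1+C_FA_2$, and $\T_2$ gives $-C_FA_1-(C_F-\frac12C_A)A_2$. The weighted sum is proportional to $C_A/s+C_F/t+C_F/u$. In the gluon channel the two charges give $(s-t)/(stu)$ and $(u-s)/(stu)$ up to a common factor, and the weighted sum is proportional to $1/s+1/t+1/u$. In both cases the remaining spinor factor is that of $M_g$.

The constant follows from the gluon-exchange pole, which the two channels share. Take $s\to0$ in the quark channel, with $\epsilon_3\cdot p_h=0$ and $j^\mu=\bar u_1\gamma^\mu v_2\propto p_1^\mu$. Then $A_1^\nu=-A_2^\nu=-2g_s^2\epsilon_3^\nu\,(j\cdot p_h)/s$, so $B=2g_s^2C_AT^{a_3}(j\cdot\epsilon_3)/s$. Comparing with $M_g=\frac12g_s\kappa\,T^{a_3}(j\cdot\epsilon_3)$, we find
\begin{equation}
g_s\kappa B=4g_s^2M_g\sum_i\frac{C_i}{s_{ih}},\qquad
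\frac{M_{\rm coll}}{M_g}=-\frac{3m^2}2\sum_i\frac{C_i}{s_{ih}}\;4a\int d\zeta\,dr\,dl .
\label{B}
\end{equation}

This is already NLL, so we need only its double-logarithmic dressing. Four factors are common to the two regions. The extra hard gluon has weight $-C_A/2$ at $Q^2$. The Higgs jet has $C_F$ at $s_h$, and the singlet soft function has $-C_F$ at $zs_h$. The conversion of the gluon into a top has $C_A-C_F$ at $Y$: as for $J$, the weight is the incoming charge minus the outgoing one.

Each region has two more scales. Eq.~(\ref{sumrule}) gives three conditions for their two weights, and in both regions there is a solution:
\begin{equation}
\begin{array}{l|ll}
\text{collinear}&C_F-C_A\ \text{ at } s_k,&+C_A/2\ \text{ at } z^2Q^2\\
\text{wide angle}&C_F\ \text{ at } s_k,&-C_A/2\ \text{ at } Y^2/Q^2
\end{array}
\end{equation}
The sum $a\sum_kc_k\ln^2(M_k^2/Q^2)$ then gives
\begin{equation}
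E_{\rm wide}=-aC_Ar^2-2aC_F\,\zeta(l-r),\qquad E_{\rm coll}=E_{\rm wide}+aC_A(r-\zeta)^2 .
\end{equation}
The difference is due to screening. When the soft gluon travels alongside the hard one, the pair is a singlet. Virtual gluons that are softer and at larger angle then decouple, over an area $(r-\zeta)^2/2$. Inserting $e^{E_{\rm coll}}-e^{E_{\rm wide}}$ in (\ref{B}) gives the term $X$ and completes the derivation of (\ref{fg}) and (\ref{fq}).

\section{Assessing the remaining uncertainties}

\begin{description}
\item[Top mass scheme.] In (\ref{Gg}) and (\ref{Gh}) every mass is evaluated at a definite scale, so the scheme dependence starts beyond NLL at every order. The two-loop cubic logarithm of $G_h$ is absorbed by using $\mb^2(\mu^2)$ in the prefactor with $\mu=m(Q/m)^{1/6}$. For $G_g$ the scale is $\mu=m(Q/m)^{1/3}$. Both are much closer to $m$ than to $p_T$. The choice $\mu=Q$ changes the relative correction to $G_h$ from $-aC_FL$ to $+5aC_FL$. This differs from $gg\to hh$, where the hard scale is the appropriate one \cite{JJSU}.

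\item[Lower logarithms.] At $Q=1$~TeV we have $L\simeq3.5$ and $a\simeq0.007$. The three-loop terms in (\ref{series}) are then about $10^{-3}L^2$ or smaller, so these two series do not destabilize the NLO prediction. At such $L$ the lower logarithms are not negligible, and we have no bound on them. At the LHC our terms of order $a^2$ and higher should be added to the exact two-loop amplitude, not used in its place.

\item[Checks.] The exponents satisfy overdetermined consistency conditions and agree with the coherence argument. For $C_A\to0$ the leading logarithms of $G_h$ reduce to those of \cite{KY}. The two-loop term of $G_g$ agrees with Eq.~(2.22) of \cite{LNSW}. The residue of $f_g$ at $t\to0$ contains no $\ln(s/t)$ and equals the residue of $f_q$ at $s\to0$, as Regge factorization requires. We have not compared the order-$a$ terms of (\ref{fg}) and (\ref{fq}) with the two-loop expressions in the ancillary files of \cite{KMW}. That comparison would test $G_h$ and $Z$ directly. A test of $X$ needs three loops.
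\end{description}

\subsection{Interpreting \boldmath$r_\pm$}

Real radiation can also resolve the top loop, so the amplitudes alone do not resum the inclusive spectrum. They suffice if additional radiation is vetoed, for example by a one-jettiness cut ${\cal T}_1\ll m^2/p_T$ \cite{jettiness}. All real emission then takes place below the scale $m$. It is described by the same operators for both couplings, and $c_t$ and $c_g$ enter only the matching coefficients. At leading power and to all orders,
\begin{equation}
d\sigma=\sum_id\sigma_i^{(g)}\,|c_g+c_tf_i|^2 ,
\end{equation}
where $i$ labels channels and helicities, and $d\sigma^{(g)}_i$ is the vetoed cross section for $(c_t,c_g)=(0,1)$.

Ref.~\cite{AP} defines $r_\pm=R_+/R_-$, where $R_\pm$ is the cross section in a high or low $p_T$ bin divided by its Standard Model value. In the low bin $R_-\simeq(c_t+c_g)^2$. In the high bin
\begin{equation}
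R_+=c_t^2+2c_tc_g\frac{\langle{\rm Re}f\rangle}{\langle|f|^2\rangle}+\frac{c_g^2}{\langle|f|^2\rangle},
\end{equation}
with averages weighted by $d\sigma^{(g)}$. The parton densities and the veto logarithms enter only through this weight. Corrections to $f$ do not cancel: for real $\delta$, the change $f\to(1+\delta)f$ has the same effect on $R_+$ as $c_g\to c_g/(1+\delta)$. Assuming a common $K$ factor amounts to setting $\delta=0$. Eqs.~(\ref{fg}) and (\ref{fq}) replace that assumption, at NLL, by a calculation at every order.

\section{Conclusion}

The power of $pp\to h+j$ to separate $c_t$ from $c_g$ rests on the amplitude ratio $f$, which was known through two loops. We have derived its two highest series of top-mass logarithms to all orders, for all channels and with full colour.

Three effects appear that are absent in $gg\to h$. The Sudakov exponent of the soft top depends on whether it is closer to the gluon or to the Higgs. Colour exchange with the other partons adds an angle-dependent term. From three loops on, screening spoils a cancellation at the two-gluon endpoint.

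The result favours a top mass renormalized near $m_t$, and it shows that these series are small beyond NLO at LHC energies. The next series of logarithms and the resummation of the inclusive spectrum remain open.

\end{document}
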